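\documentclass[11pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Rist}{Rist}

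\begin{document}

\title[Uniform bounds for arboreal Galois groups]
{Uniform bounds for arboreal Galois groups of postcritically finite quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f(z)=z^2+c$, with $c\neq -2$, be a polynomial over a number field $k$ for which $0$ is strictly preperiodic. Benedetto, Ghioca, Juul, and Tucker embedded the arboreal Galois group of a base point $x_0\in k$ in an explicit group, and they determined when the index is $1$. We bound the index for every base point that is neither periodic nor postcritical. If $\delta$ is the largest $n$ with $x_0\in f^n(k)$, then the index is bounded in terms of $[k:\QQ]$ and $\delta$ alone. It also lies between $2^{\delta}$ and $C\,2^{\delta}$, where $C$ depends only on $k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General notation}

Let $k$ be a field of characteristic zero, and let $f(z)=z^2+c\in k[z]$. Write $f^n$ for the $n$-th iterate of $f$, and put
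\[ p_i:=f^i(0) \qquad\text{and}\qquad \cP:=\{p_i : i\geq 1\}. \]
For a base point $x_0\in k\setminus\cP$, let $K_{x_0,n}:=k(f^{-n}(x_0))$, and let $K_{x_0,\infty}$ be the union of these fields. Their Galois groups over $k$ are denoted $G_{x_0,n}$ and $G_{x_0,\infty}$.

The disjoint union of the sets $f^{-n}(x_0)$ is an infinite binary rooted tree $T$, whose nodes we label by words in two symbols $a,b$. The \emph{arboreal Galois group} $G_{x_0,\infty}$ is a closed subgroup of $\Aut(T)$. For a subgroup $H\subseteq\Aut(T)$, we write $H(n)$ for the subgroup of $H$ fixing every node of level $n$.

\subsection{The strictly preperiodic case}

\emph{Throughout the paper, $0$ is strictly preperiodic under $f$, and $c\neq -2$.} Let $r>s\geq 1$ be minimal with $p_r=-p_s$. Then $\cP=\{p_1,\ldots,p_r\}$ has $r$ elements, and the condition $c\neq-2$ says that $r\geq 3$. The number $c$ is an algebraic integer.

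Building on work of Pink \cite{Pink}, Benedetto, Ghioca, Juul, and Tucker \cite{BGJT2} define closed subgroups
\[ B:=\tilde{B}_{r,s,\infty}\ \subseteq\ M:=\tilde{M}_{r,s,\infty}\ \subseteq\ \Aut(T) \]
by explicit parity conditions. These are the arboreal Galois groups of a transcendental base point $t$ over $\Qbar(t)$ and over $\QQ(c)(t)$, respectively, and $B$ is normal in $M$ of index $2$ or $4$. Every $G_{x_0,\infty}$ embeds in $M$, so we may define
\[ \iota(x_0):=[M:G_{x_0,\infty}]. \]
The main result of that paper, \cite[Theorems~1.2 and~7.6]{BGJT2}, gives a necessary and sufficient condition for $\iota(x_0)=1$. The condition can be checked on level $r+1$ of the tree, or on level $r+2$ if $(r,s)=(3,2)$. When it fails, their theorem gives no upper bound for the index.

\subsection{Previous work}

Over a number field, $G_{x_0,\infty}$ equals the generic group for all $x_0$ outside a thin set \cite{BGJT1}. Whether it has finite index in general is asked in \cite{BDGHT} and \cite[Question~1.1]{BGJT1}. The generic groups of all unicritical polynomials are described by Adams and Hyde \cite{AH}. Hindes \cite{Hindes} proved uniform index bounds for certain quadratic polynomials over rational function fields.

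Our model is the uniform open image theorem of Cadoret and Tamagawa \cite{CT1,CT2} for $\ell$-adic representations of fundamental groups of curves. Like them, we show that gonality grows in towers of curves and then apply theorems of Faltings and Frey. Their theorem does not apply here, because $M$ is not an $\ell$-adic Lie group and because the tower of iterates of $f$ itself has genus zero. For gonality growth in a different dynamical setting, that of preimage curves in a family of maps, see Ji and Xie \cite{JX}.

\subsection{Main results}

The tower of iterates gives an obstruction to uniformity. Define
\[ \delta(x_0):=\sup\{n\geq 0 : x_0\in f^n(k)\}. \]
The group $G_{x_0,\infty}$ fixes a node on each level $n\leq\delta(x_0)$, whereas $M$ is transitive on every level. Hence
\begin{equation}\label{eq:lower}
\iota(x_0)\geq 2^{\delta(x_0)} .
\end{equation}
In particular, periodic base points have infinite index. Our first theorem says that there is no other obstruction, even when $k$ and $f$ vary.

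\begin{thm}\label{thm:uniform}
For all integers $D,m\geq 1$, there is an integer $N=N(D,m)$ with the following property. Let $k$ be a number field with $[k:\QQ]\leq D$, and let $f(z)=z^2+c\in k[z]$ with $0$ strictly preperiodic and $c\neq -2$. If $x_0\in k\setminus\cP$ and $\delta(x_0)<m$, then
\[ G_{x_0,\infty}\supseteq M(N). \]
Thus $G_{x_0,\infty}$ is the full preimage of $G_{x_0,N}$ in $M$, and $\iota(x_0)<2^{2^N}$.
\end{thm}

For example, if $x_0-c$ is not a square in $k$, then $G_{x_0,\infty}$ belongs to a finite list of groups depending only on $[k:\QQ]$. Our second theorem shows that \eqref{eq:lower} is the true order of magnitude of the index.

\begin{thm}\label{thm:sharp}
Let $k$ be a number field, and let $f(z)=z^2+c\in k[z]$ with $0$ strictly preperiodic and $c\neq -2$.
\begin{enumerate}
\item There is a constant $C$, depending only on $k$, such that every nonperiodic $x_0\in k\setminus\cP$ satisfies
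\[ 2^{\delta(x_0)}\ \leq\ \iota(x_0)\ \leq\ C\, 2^{\delta(x_0)} <\infty. \]
\item If finitely many forward orbits in $k$ are excluded, then $C$ may be replaced by a constant that depends only on $f$, and not on $k$.
\item For all but finitely many $x\in f^6(k)$, we have $\iota(f(x))=2\,\iota(x)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:height}
In the setting of Theorem~\ref{thm:sharp}, let $h$ be the logarithmic Weil height. There is a constant $C'$, depending only on $k$, such that $\iota(x_0)\leq C'(1+h(x_0))$ for every nonperiodic $x_0\in k\setminus\cP$. This linear growth is attained along every infinite forward orbit in $k$.
\end{cor}

The constants $N$, $C$, and $C'$ are not effective. The natural common strengthening of the two theorems would be that $C$ in Theorem~\ref{thm:sharp}(1) depends only on $[k:\QQ]$. We have not proved this. The obstacle is Lemma~\ref{lem:odd}, whose proof uses the class group and the units of $k$.

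\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects properties of $B$. Our arguments need, as an input, the finiteness of the index for a single base point and for a pair of base points. We include a $2$-adic proof of this in Section~\ref{sec:local}.

In Section~\ref{sec:curves}, we show that an infinite tower of curves of bounded gonality inside the generic extension singles out one ray of the tree. We deduce Theorem~\ref{thm:uniform} in Section~\ref{sec:uniform}. Finally, in Section~\ref{sec:doubling}, we use tame ramification to follow the index along a forward orbit, and we prove Theorem~\ref{thm:sharp}.

\section{Preliminary results}\label{sec:prelim}

\subsection{The generic Galois group}

For a node $u$, let $T_u$ be the subtree rooted at $u$, which we identify with $T$ by $uw\mapsto w$. Let $\partial T$ be the Cantor set of rays from the root. The set $\partial T_u$ of rays through $u$ is called a \emph{cylinder}. For $\sigma\in\Aut(T)$, the parity $\Par(\sigma,u)\in\ZZ/2\ZZ$ is $0$ if $\sigma(ua)=\sigma(u)a$, and $1$ otherwise.

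Let $t$ be an indeterminate, and let $\cK(t)$ be the field generated over $\Qbar(t)$ by the iterated preimages of $t$. Let $t_u$ be the preimage with label $u$. We use two facts from \cite{BGJT2}.

\begin{enumerate}
\item[(B1)] The labeling can be chosen so that, for every field $k\supseteq\QQ(c)$, the Galois group of the iterated preimages of $t$ over $k(t)$ lies between $B$ and $M$. It equals $B$ if $k$ contains a primitive eighth root of unity $\zeta_8$. See Theorems 3.4, 4.5, 5.6, 6.3, 6.5, and 6.7 there.
\item[(B2)] An automorphism $\sigma$ lies in $B$ if and only if, at every node $u$, it satisfies a fixed system of polynomial equations, without constant terms, in the parities $\Par(\sigma,uw)$ with $|w|\leq r+1$. See Definitions 1.1, 4.2, and 5.3 there.
\end{enumerate}

In particular, $B=\Gal(\cK(t)/\Qbar(t))$ is a pro-$2$ group. The stabilizer of $u$ in $B$ acts on $T_u$ as $\Gal(\cK(t_u)/\Qbar(t_u))=B$.

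We label the tree above $x_0\notin\cP$ by choosing a place above $t=x_0$. Then $G_{x_0,\infty}$ is the decomposition group of that place. The index $\iota(x_0)$ is independent of the labeling, being the limit of $[M:M(n)]/|G_{x_0,n}|$.

For an open subgroup $U\subseteq B$, let $X_U$ be the smooth projective curve over $\QQ(c,\zeta_8)$ whose function field is the fixed field of $U$. It is geometrically connected by (B1). We have
\begin{equation}\label{eq:point}
G_{x_0,\infty}\cap B\subseteq U\quad\Longrightarrow\quad X_U \text{ has a $k(\zeta_8)$-point with } t=x_0 .
\end{equation}

Finally, let $\Rist(u)$ be the group of elements of $B$ that act trivially outside $T_u$. We write $\Phi(H)$ for the Frattini subgroup of a pro-$2$ group $H$. It is open if $H$ is topologically finitely generated, and no proper closed subgroup of $H$ maps onto $H/\Phi(H)$.

\begin{lemma}\label{lem:B}
The following hold.
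\begin{enumerate}
\item The extension $\cK(t)/\Qbar(t)$ is unramified outside $\cP\cup\{\infty\}$. An inertia generator $g_i$ above $p_i$ has order $2$, and $g_1,\ldots,g_r$ generate $B$ topologically. An inertia generator $g_\infty$ above $\infty$ acts on level $n$ as a $2^n$-cycle.
\item Let $\zeta_8\in k$ and $x_0\in k\setminus\cP$. The sign of the action of $G_{x_0,\infty}$ on level $i$ is the quadratic character of $\sqrt{x_0-p_i}$. We have $G_{x_0,\infty}=B$ if $x_0-p_1,\ldots,x_0-p_r$ are independent in $k^{\times}/k^{\times 2}$.
\item We have $\prod_{|u|=n}\Rist(u)\supseteq B(n+r+1)$. Each $\Rist(u)$ acts on $T_u$ as an open subgroup of $B$.
\item The closed commutator subgroup of every open subgroup of $B$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
The discriminant $\Delta_i$ of $f^i(z)-x_0$ satisfies
\begin{equation}\label{eq:disc}
\Delta_0=1,\qquad \Delta_i=\pm 2^{2^i}\Delta_{i-1}^2\,(x_0-p_i).
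\end{equation}
This gives the branch locus and the statement about signs. An orbit passes through $0$ at most once, so every finite ramification index of $f^n$ is at most $2$. By Abhyankar's lemma, the same holds in $\cK(t)$. Also, $f^n$ is totally ramified at $\infty$.

The quadratic subextensions of $\cK(t)/\Qbar(t)$ therefore generate exactly the field obtained by adjoining $\sqrt{t-p_1},\ldots,\sqrt{t-p_r}$. So the signs on levels $1,\ldots,r$ identify $B/\Phi(B)$ with $\{\pm1\}^r$, with basis $g_1,\ldots,g_r$. Statements (1) and (2) follow.

For (3), let $\sigma\in B(n+r+1)$ and $|u|=n$. Let $\sigma_u$ agree with $\sigma$ on $T_u$ and be trivial elsewhere. At a node of $T_u$, the equations in (B2) are the same for $\sigma_u$ as for $\sigma$. At any other node, they involve only parities of $\sigma_u$ that vanish. Thus $\sigma_u\in\Rist(u)$, and $\sigma=\prod_u\sigma_u$. The group $B(n+r+1)$ is open in the stabilizer of $u$, so it acts on $T_u$ as an open subgroup of $B$.

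For (4), we use the theorem of Katz and Lang \cite[Theorem~1]{KL}, as in Peng \cite[Section~6]{Peng}. It implies that the geometrically connected abelian \'etale covers of a given smooth curve over a number field have bounded degree. By (B1), each finite abelian quotient of an open subgroup $U$ gives such a cover of $X_U\setminus t^{-1}(\cP\cup\{\infty\})$.
\end{proof}

\subsection{Subgroups of $B\times B$}

The next two results are variants of known facts about branch groups; compare \cite{LN}. Note that an open subgroup of $B$ has finitely many orbits on $\partial T$, each of them open and closed.

\begin{lemma}\label{lem:normal}
Let $U\subseteq B$ be open, and let $N$ be a closed normal subgroup of $U$. Let $Y\subseteq\partial T$ be the fixed set of $N$, and let $\hat N$ be the kernel of the action of $U$ on $Y$. Then $Y$ is open and closed, and $\hat N/N$ is the largest finite normal subgroup of $U/N$.
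\end{lemma}

\begin{proof}
The set $Y$ is a union of $U$-orbits, so it is open and closed. Suppose that $g\in N$ moves a node $u$, and let $y,y'\in U\cap\Rist(u)$. Since $gyg^{-1}$ commutes with $\Rist(u)$, the commutator of $gyg^{-1}y^{-1}\in N$ with $y'$ equals the commutator of $y^{-1}$ with $y'$. By Lemma~\ref{lem:B}(3,4), $N$ contains an open subgroup of $\Rist(u)$.

By compactness, there is an $n$ such that $\partial T\setminus Y$ is a union of cylinders $\partial T_u$ of level $n$, with each of these nodes $u$ moved by $N$. The product of the corresponding groups $\Rist(u)$ contains $\hat N\cap B(n+r+1)$. Hence $\hat N/N$ is finite.

Now let $N'\supseteq N$ be a closed normal subgroup of $U$ not contained in $\hat N$. It moves a node $u$ with $\partial T_u\subseteq Y$, so it contains an open subgroup of $\Rist(u)$. That subgroup is infinite and meets $N$ trivially, so $N'/N$ is infinite.
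\end{proof}

We will use Rubin's theorem \cite{Rubin}, in the form given in \cite{BEM}. Let a group act faithfully on two locally compact Hausdorff spaces without isolated points. Suppose that in both actions, for every open set $O$ and every $\xi\in O$, the closure of the orbit of $\xi$ under the elements supported in $O$ is a neighborhood of $\xi$. Then the two spaces are equivariantly homeomorphic.

\begin{prop}\label{prop:rigid}
Let $H\subseteq B\times B$ be a closed subgroup that is not open, but whose two projections are open. Then there are nodes $u$ of the first tree and $u'$ of the second with the same stabilizer in $H$, and there is an isomorphism $T_u\to T_{u'}$ commuting with this stabilizer.
\end{prop}

\begin{proof}
Let $U_1,U_2$ be the projections of $H$, and let $N_1,N_2$ be its intersections with the two factors. Then $H$ induces an isomorphism $U_1/N_1\cong U_2/N_2$, and this group is infinite. By Lemma~\ref{lem:normal}, its quotient by its largest finite normal subgroup acts faithfully on nonempty open and closed sets $Y_1,Y_2\subseteq\partial T$. The group $U_i\cap\Rist(u)$ has open orbits on $\partial T_u$, by Lemma~\ref{lem:B}(3). So Rubin's theorem gives an $H$-equivariant homeomorphism $\psi:Y_1\to Y_2$.

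Call a nonempty open and closed set a \emph{block} if each of its $H$-translates is equal to it or disjoint from it. Cylinders are blocks, and $\psi^{\pm1}$ preserves blocks. Choose $n$ with $B(n)\subseteq U_1\cap U_2$. The element $g_\infty^{2^n}\in B(n)$ generates a copy of $\ZZ_2$ acting simply transitively on each cylinder of level $n$. A block inside such a cylinder is therefore an orbit of some $2^j\ZZ_2$, that is, a cylinder.

By uniform continuity, $\psi$ and $\psi^{-1}$ carry all sufficiently small cylinders to cylinders. So for $u$ of large level with $\partial T_u\subseteq Y_1$, we have $\psi(\partial T_u)=\partial T_{u'}$ for some $u'$. Moreover, $\psi$ induces an inclusion-preserving bijection between the cylinders in these two sets. This is the required isomorphism.
\end{proof}

\section{The action of inertia at $2$}\label{sec:local}

In this section, $F$ is a finite extension of the completed maximal unramified extension of $\QQ_2$, and $c,\zeta_8\in F$. Let $v$ be the valuation on $\Fbar$ with $v(2)=1$. The residue field of $F$ is $\overline{\FF}_2$, so all finite extensions of $F$ are totally ramified. For integral $x,y\in\Fbar$, we have
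\begin{equation}\label{eq:square}
\begin{aligned}
v(x^2-y^2)&\geq v(x-y)+\min\{v(x-y),1\},\\
v(x^2-y^2)&=2v(x-y)\qquad\text{if } v(x-y)<1.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:residue}
Each residue class of $\cO_F$ contains exactly one periodic point of $f$. In addition, $v(c)\leq v(p_s)\leq 1/3$.
\end{lemma}

\begin{proof}
The reduction of $f$ permutes every finite field containing the reduction of $c$. So each residue class is mapped into itself by an iterate of $f$, and any such iterate is a contraction of the class by \eqref{eq:square}. This proves the first statement.

Clearly $c$ divides $p_s$ in $\ZZ[c]$. Suppose that $\lambda:=v(p_s)>0$. Then $p_{2s}=f^s(p_s)$ and $p_r=-p_s$ are periodic points in the class of $0$, so they are equal. Since $r\geq3$, this forces $s\geq 2$. By \eqref{eq:square},
\[ 1+\lambda=v\big(f^s(p_s)-f^s(0)\big)\geq v\big(f^2(p_s)-f^2(0)\big)\geq 2\lambda+\min\{2\lambda,1\}. \]
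Hence $\lambda\leq 1/3$.
\end{proof}

\subsection{Derivations along a backward orbit}

Fix a nonperiodic $\alpha_0\in F\setminus\cP$ and a sequence $(\alpha_n)$ with $f(\alpha_{n+1})=\alpha_n$. Let $F_n:=F(\alpha_n)$, with ring of integers $\cO_n$ and uniformizer $\pi_n$. Put $w_n:=\alpha_n$ if $\alpha_0$ is integral, and $w_n:=1/\alpha_n$ otherwise. In these two cases, respectively,
\begin{equation}\label{eq:wrec}
w_{n+1}^2=w_n-c \qquad\text{or}\qquad w_{n+1}^2=\frac{w_n}{1-cw_n}.
\end{equation}

The first step of the next proof is the eventual stability argument of Jones and Levy \cite{JL}. For the ramification filtration of such towers, see also Adams \cite{Adams}.

\begin{lemma}\label{lem:deriv}
For large $n$, we have $[F_{n+1}:F_n]=2$, and there is a derivation $\partial_n$ of $\cO_n/2\cO_n$ that vanishes on $\cO_F$. These derivations can be chosen so that $v(\partial_nw_n)\to0$. In addition, $v(w_n-\rho)\to0$ for each integral $\rho\in\Fbar$.
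\end{lemma}

\begin{proof}
\textbf{Step 1}. We have $w_n=\phi(w_{n+1})$, where $\phi(z)$ is $f(z)$ in the first case and $z^2/(1+cz^2)$ in the second. Then $v(\phi(x)-\phi(y))=v(x^2-y^2)$, for $x,y$ integral in the first case and of positive valuation in the second.

In the first case, let $\omega_n\in\cO_F$ be the periodic point congruent to $w_n$. In the second, let $\omega_n:=0$. Then $\phi(\omega_{n+1})=\omega_n$, and the $\omega_n$ lie in one finite cycle. The element $z_n:=w_n-\omega_n$ is nonzero and has positive valuation. By \eqref{eq:square}, we have $v(z_{n+1})=v(z_n)/2$ for large $n$. It follows that $v(w_n-\rho)\to 0$ for each integral $\rho$.

For large $n$, the positive integers $e_n:=v(z_n)/v(\pi_n)$ satisfy
\[ e_{n+1}=e_n\,[F_{n+1}:F_n]/2. \]
So they are eventually equal to a constant $e$, and from then on $[F_{n+1}:F_n]=2$. For the rest of the proof, $n$ is large.

\medskip

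\textbf{Step 2}. Write $z_n=A_n(\pi_n)$, where $A_n\in\cO_F[X]$ has degree less than $[F_n:F]$. The nonzero terms of $A_n(\pi_n)$ have distinct valuations, and so do those of $A_n'(\pi_n)$. Hence the first unit coefficient of $A_n$ is that of $X^e$, and
\[ \mu_n:=v\big(A_n'(\pi_n)\big)\leq v(e)+(e-1)v(\pi_n). \]
In particular, $\mu_n$ is bounded.

Let $\fd_n$ be the valuation of the different of $F_n/F$. We claim that $\fd_n\to\infty$. Fix $m$ with $2^m>e$. The polynomial $A_{n+m}(X)-z_{n+m}$ has exactly $e$ roots $\rho_1,\ldots,\rho_e$ of positive valuation, counted with multiplicity, and
\[ v\big(A_{n+m}(x)-z_{n+m}\big)=\sum_{j=1}^e v(x-\rho_j)\qquad\text{whenever } v(x)>0. \]
Every conjugate $w'$ of $w_{n+m}$ over $F_n$ has $\phi^m(w')=\phi^m(w_{n+m})$. So $v(w'-w_{n+m})\geq 2^{-m}$, by \eqref{eq:square}. Thus each of the $2^m$ conjugates $\pi'$ of $\pi_{n+m}$ over $F_n$ satisfies $v(\pi'-\rho_j)\geq 2^{-m}/e$ for some $j$.

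Two distinct conjugates share the same $j$, so their difference has valuation at least $2^{-m}/e$. Therefore $\fd_{n+m}-\fd_n\geq 2^{-m}/e$, which proves the claim.

\medskip

\textbf{Step 3}. The module $\Omega_{\cO_n/\cO_F}$ is generated by $d\pi_n$, and its annihilator is the different \cite[Chapter~III, \S7]{Serre}. By Step~2, we may assume that $\fd_n>\max\{\mu_n,1\}$. Define $\partial_nx$ modulo $2$ by $dx=(\partial_nx)\,d\pi_n$. Since $dw_n=A_n'(\pi_n)\,d\pi_n$, it remains to show that $\mu_n\to0$.

Let $y:=w_{n+1}^2\in\cO_n$. By \eqref{eq:wrec}, $dy$ is a unit times $dw_n$. The ring $\cO_n/2\cO_n$ is a quotient of $\overline{\FF}_2[X]$, with $X\mapsto\pi_n$. So $y\equiv y_0^2+\pi_ny_1^2\pmod 2$ for some $y_0,y_1\in\cO_n$. Then $\partial_ny=y_1^2$, and hence
\[ v(y-y_0^2)\geq\nu:=\min\{\mu_n,1\}. \]
By \eqref{eq:square}, we get $v(w_{n+1}-y_0)\geq\nu/2$.

Let $j$ be the largest integer with $jv(\pi_n)\leq\nu/2$. The element $(w_{n+1}-y_0)/\pi_n^j$ is integral and generates $F_{n+1}/F_n$. It differs from its conjugate by $2w_{n+1}/\pi_n^j$, so
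\[ \fd_{n+1}-\fd_n\leq v(2w_{n+1})-\nu/2+v(\pi_n). \]

Next, $\Omega_{\cO_{n+1}/\cO_n}$ is the quotient of $\Omega_{\cO_{n+1}/\cO_F}$ by $d\pi_n$. So $d\pi_n$ is $d\pi_{n+1}$ times an element of valuation $\fd_{n+1}-\fd_n$. Compare the coefficients of $d\pi_{n+1}$ in the identity $2w_{n+1}\,dw_{n+1}=dy$. The right side is nonzero because $\mu_n<\fd_n$, and we obtain
\[ v(2w_{n+1})+\mu_{n+1}=\mu_n+\fd_{n+1}-\fd_n . \]
Therefore
\[ \mu_{n+1}\leq\mu_n-\tfrac12\min\{\mu_n,1\}+v(\pi_n). \]
Since $\mu_n$ is bounded and $v(\pi_n)\to0$, taking upper limits gives $\mu_n\to0$.
\end{proof}

\begin{lemma}\label{lem:indep}
For large $n$, the elements $\alpha_n-p_1,\ldots,\alpha_n-p_r$ are independent in $F_n^\times/F_n^{\times2}$.
\end{lemma}

\begin{proof}
\textbf{Step 1}. Suppose that $g\in\cO_F[X]$ has a coefficient of odd degree that is not divisible by $2$. We claim that $g(\alpha_n)$ is not a square in $F_n$ for large $n$.

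If $\alpha_0$ is not integral, we replace $g$ by $X^{2m}g(1/X)$ with $2m\geq\deg g$. So it suffices to treat $g(w_n)$. If this is a square, then $g'(w_n)\,\partial_nw_n\equiv0\pmod 2$. Factoring $g'$ over $\Fbar$ and applying Lemma~\ref{lem:deriv}, we see that $v(g'(w_n))$ tends to the least valuation of a coefficient of $g'$. That valuation is less than $1$. Since $v(\partial_nw_n)\to0$, the claim follows.

\medskip

\textbf{Step 2}. Regard the subsets of $\cP$ as vectors in $\FF_2^{\cP}$. Let $V_n$ be the space of subsets $I$ for which $\prod_{p\in I}(\alpha_n-p)$ is a square in $F_n$.

By Step~1, for large $n$ the space $V_n$ contains no nonempty subset of the cycle $\{p_{s+1},\ldots,p_r\}$. Indeed, these points have distinct residues by Lemma~\ref{lem:residue}, so the corresponding polynomial has separable reduction. Nor does $V_n$ contain $\{p_1,p_{s+1}\}$, because $p_1+p_{s+1}=2c+p_s^2$ has valuation at most $2/3$.

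Let $f_*$ be the linear map of $\FF_2^{\cP}$ induced by $f$. Its kernel is spanned by $\{p_s,p_r\}$. For large $n$, the norm of $\alpha_{n+1}-p$ to $F_n$ is $f(p)-\alpha_n$, and $-1$ is a square. Thus $f_*V_{n+1}\subseteq V_n$.

Suppose that $n$ is large and $0\neq I\in V_n$. Then $f_*^sI\in V_{n-s}$ is supported on the cycle, so it is zero. Hence $\{p_s,p_r\}\in V_{\ell}$ for some $\ell>n-s$. This says that
\[ \alpha_\ell^2-p_s^2=\alpha_{\ell-1}-p_{s+1} \]
is a square in $F_\ell=F_{\ell-1}(\sqrt{\alpha_{\ell-1}-p_1})$. So $V_{\ell-1}$ contains $\{p_{s+1}\}$ or $\{p_1,p_{s+1}\}$, a contradiction.
\end{proof}

\subsection{Comparing two backward orbits}

Equivariant isomorphisms between preimage trees are studied in general by Peng and Tucker \cite{PT}. The next lemma rules them out in our situation.

\begin{lemma}\label{lem:compare}
Let $\beta_n\in F_n$ satisfy $f(\beta_{n+1})=\beta_n$. Suppose that $(\alpha_n-p_i)(\beta_n-p_i)$ is a square in $F_n$ for $i=1,2$ and all $n$. Then $\alpha_0=\beta_0$.
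\end{lemma}

\begin{proof}
If $v(\beta_0)<0$, then $v(\beta_n)=2^{-n}v(\beta_0)$; otherwise every $\beta_n$ is integral. The same holds for $\alpha_n$. So we may choose even powers $\tau_n$ of $\pi_n$ such that $\tau_n$, $\tau_n\alpha_n$, and $\tau_n\beta_n$ are integral and $v(\tau_n)\to0$. Put
\[ x:=\tau_n(\alpha_n-p_1),\qquad y:=\tau_n(\beta_n-p_1),\qquad \kappa:=\tau_n(p_2-p_1)=\tau_nc^2 . \]
The derivation $\partial_n$ kills the squares $\tau_n$, $\kappa$, $xy$, and $(x-\kappa)(y-\kappa)$. Thus, modulo $2$,
\[ y\,\partial_nx+x\,\partial_ny=0\qquad\text{and}\qquad\kappa(\partial_nx+\partial_ny)=0. \]
Eliminating $\partial_ny$ gives $\kappa(y-x)\,\partial_nx\equiv0\pmod2$.

If $\alpha_0$ is integral, then $\partial_nx=\tau_n\partial_nw_n$. Otherwise, differentiating $w_n\cdot\tau_n\alpha_n=\tau_n$ gives $w_n\partial_nx=-\tau_n\alpha_n\partial_nw_n$. In both cases $v(\partial_nx)\to0$. By Lemma~\ref{lem:residue},
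\[ \liminf_{n\to\infty}v(\alpha_n-\beta_n)\geq1-2v(c)\geq1/3 . \]
So there is an $n_1$ such that $v(\alpha_n\pm\beta_n)\geq1/4$ for all $n\geq n_1$. The identity
\[ \alpha_n-\beta_n=(\alpha_{n+1}-\beta_{n+1})(\alpha_{n+1}+\beta_{n+1}) \]
then gives $v(\alpha_{n_1}-\beta_{n_1})\geq m/4$ for every $m$. Hence $\alpha_{n_1}=\beta_{n_1}$, and so $\alpha_0=\beta_0$.
\end{proof}

\begin{thm}\label{thm:open}
Let $x_1,\ldots,x_m\in F\setminus\cP$ be nonperiodic points with pairwise disjoint backward orbits. Then the image of $\Gal(\Fbar/F)$ in $B^m$, given by its action on their $m$ trees, is open. The same holds with $F$ replaced by a number field containing $c$ and $\zeta_8$. In particular, over any number field containing $c$, we have $\iota(x_0)<\infty$ for every nonperiodic $x_0\notin\cP$.
\end{thm}

\begin{proof}
The statements about number fields follow from the first one by restricting to a local Galois group.

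By Lemmas~\ref{lem:indep} and~\ref{lem:B}(2), every ray in each tree contains a node whose stabilizer acts on the subtree above it as the full group $B$. This property passes to all higher nodes. By compactness, it holds for all nodes of some level $n$. Adjoin these nodes to $F$, and take them as new base points. They satisfy the same hypotheses, and it suffices to prove the theorem for them. So we may assume that the image $H\subseteq B^m$ has open projection to each factor.

Suppose that the projection of $H$ to some pair of factors is not open. Proposition~\ref{prop:rigid} gives nodes $\alpha_0,\beta_0$ of two different trees with $F(\alpha_0)=F(\beta_0)$, and a Galois-equivariant isomorphism of the trees above them. Choose a ray $(\alpha_n)$, and let $(\beta_n)$ be its image. Then $F(\alpha_n)=F(\beta_n)$. The absolute Galois group of this field acts with the same signs on the first two levels above $\alpha_n$ as on those above $\beta_n$. By Lemma~\ref{lem:B}(2), we may apply Lemma~\ref{lem:compare} over $F(\alpha_0)$. It gives $\alpha_0=\beta_0$, contradicting disjointness.

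We finish with a standard commutator argument; compare \cite[Lemma~4.1]{Peng}. Fix $i$. For a set $J$ of indices other than $i$, let $H_J$ be the $i$-th projection of the group of elements of $H$ that are trivial in the coordinates in $J$. We have shown that $H_J$ is open if $|J|\leq1$. Since $H_{J\cup J'}\supseteq[H_J,H_{J'}]$, Lemma~\ref{lem:B}(4) shows by induction that every $H_J$ is open. Taking $J$ as large as possible, for each $i$, we see that $H$ is open.
\end{proof}

\section{Towers of curves of bounded gonality}\label{sec:curves}

In this section, all curves are considered over $\Qbar$, and $\mu$ denotes normalized Haar measure.

\begin{defin}
Let $H\subseteq B$ be a closed subgroup. A node $u$ is \emph{deficient} for $H$ if $H\cap\Rist(u)$ has infinite index in $\Rist(u)$. Let $Z(H)\subseteq\partial T$ be the set of rays consisting entirely of deficient nodes.
\end{defin}

By Lemma~\ref{lem:B}(3), $\Rist(ua)\times\Rist(ub)$ is open in $\Rist(u)$. So $u$ is deficient if and only if $ua$ or $ub$ is deficient. Hence $Z(H)$ is nonempty if and only if $H$ has infinite index in $B$. The set $Z(H)$ does not change when $H$ is replaced by an open subgroup of $H$. It is preserved by every element of $M$ that normalizes $H$.

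\subsection{Growth of the genus}

The following lemma is a profinite analogue of the commutator lemmas for invariant random subgroups due to Zheng \cite{Zheng} and to Bencs and T\'oth \cite{BT}. The last step of its proof is a special case of a theorem of L\'evai and Pyber \cite{LP}.

\begin{lemma}\label{lem:measure}
Let $H\subseteq B$ be closed, and let $g\in B$. For almost every $x\in B$, the following holds: if $x^{-1}gx\in H$, then $x^{-1}gx$ fixes every ray in $Z(H)$.
\end{lemma}

\begin{proof}
Let $u$ be a deficient node. It suffices to show that the set of $x$ for which $x^{-1}gx$ lies in $H$ and moves $u$ has measure zero. Suppose not. By Fubini's theorem, there is an $h\in H$ with $h(u)\neq u$ such that
\[ A:=\{y\in\Rist(u) : y^{-1}hy\in H\} \]
has positive measure in $\Rist(u)$.

The groups $\Rist(u)$ and $h\Rist(u)h^{-1}$ commute, so
\[ J:=\{(y,y')\in\Rist(u)^2 : y\cdot hy'h^{-1}\in H\} \]
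is a closed subgroup. For $y\in A$, it contains $(y^{-1},y)$ and hence $(y,y^{-1})$. Its first projection $V$ contains $A$, so $V$ is open in $\Rist(u)$. The group
\[ N:=H\cap\Rist(u)=\{y:(y,1)\in J\} \]
is normal in $V$. We will show that $Q:=V/N$ is finite, contradicting the deficiency of $u$.

Suppose that $y_1,y_2,y_3$ and $y_4:=y_1y_2^{-1}y_3$ all lie in $A$. Then $J$ contains
\[ (y_1^{-1},y_1)(y_2,y_2^{-1})(y_3^{-1},y_3)(y_4,y_4^{-1})=(y_1^{-1}y_2y_3^{-1}y_1y_2^{-1}y_3,\,1). \]
The first entry is the commutator of $y_2^{-1}y_1$ and $y_2^{-1}y_3$, so these two elements commute in $Q$. By the Cauchy--Schwarz inequality, the set of such triples $(y_1,y_2,y_3)\in V^3$ has measure
\[ \int_V\mu(A\cap w^{-1}A)^2\,dw\ \geq\ \mu(A)^4>0 . \]
The map $(y_1,y_2,y_3)\mapsto(y_2^{-1}y_1,y_2^{-1}y_3)$ preserves Haar measure. So the commuting pairs have positive measure in $Q\times Q$.

It follows that the elements of $Q$ with open centralizer form a set of positive measure. Since $Q$ has only countably many open subgroups, some open subgroup $W$ has a centralizer $C_Q(W)$ of positive measure. Then $W\cap C_Q(W)$ is open and abelian. By Lemma~\ref{lem:B}(3,4), it is finite, and hence so is $Q$.
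\end{proof}

\begin{prop}\label{prop:genus}
Let $H\subseteq B$ be closed, and suppose that $Z(H)$ contains two distinct rays. Then the genus of $X_U$ is unbounded as $U$ runs through the open subgroups containing $H$.
\end{prop}

\begin{proof}
For a closed subgroup $S\subseteq B$ and $g\in B$, let $o_S(g)$ be the least $j\geq1$ with $g^j\in S$, or $\infty$ if there is none. Define
\[ \chi(S):=r-1-\sum_{i\in\{1,\ldots,r,\infty\}}\int_B\frac{dx}{o_S(x^{-1}g_ix)} . \]
This does not depend on the choice of the inertia generators $g_i$. If $U$ is open, the $i$-th integral is the number of cycles of $g_i$ on $B/U$, divided by $[B:U]$. So the Riemann--Hurwitz formula says that
\[ \chi(U)=\frac{2\,\mathrm{genus}(X_U)-2}{[B:U]} . \]
If $S$ is the intersection of a decreasing sequence of open subgroups $U_n$, then $\chi(U_n)\to\chi(S)$, by monotone convergence. As $H$ has infinite index, it suffices to prove that $\chi(H)>0$.

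Let $\xi\neq\xi'$ be rays in $Z(H)$, with stabilizers $S$ and $S'$ in $B$. The stabilizer of a node $u$ corresponds to the rational field $\Qbar(t_u)$, so $\chi(S)=0$. Applying Lemma~\ref{lem:measure} to all powers of $g_i$, we find that
\begin{equation}\label{eq:orders}
o_H(x^{-1}g_ix)\ \geq\ o_{S\cap S'}(x^{-1}g_ix)\ \geq\ o_S(x^{-1}g_ix)
\end{equation}
for almost every $x$. It remains to show that, for some $i$, the second inequality is strict on a set of positive measure.

Let $u$ on $\xi$ and $u'$ on $\xi'$ be the first nodes at which the rays differ, so that $t_u=-t_{u'}$. Since $r\geq3$, we may choose $p\in\cP\setminus\{p_s,p_r\}$, and then $-p\notin\cP$. Take a place of $\cK(t)$ at which $t_{u'}=p$. It lies above some $p_i\in\cP$, and we may assume that $g_i$ generates its inertia group, which has order $2$.

This place is ramified in $\cK(t_{u'})/\Qbar(t_{u'})$ and unramified in $\cK(t_u)/\Qbar(t_u)$. Hence $g_i$ fixes $u'$, moves some node $w$ of $T_{u'}$, and acts trivially on $T_u$. The set of $x\in B$ for which $x\xi'$ passes through $w$ is open and nonempty. For such $x$, the ray $x\xi$ passes through $u$. So $x^{-1}g_ix$ fixes $\xi$ but not $\xi'$, and the last two terms of \eqref{eq:orders} are $2$ and $1$.
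\end{proof}

\subsection{Growth of the gonality}

\begin{lemma}\label{lem:twofunctions}
Let $L$ be the function field of a curve $Y$ over $\Qbar$. Let $t\neq t'$ be nonconstant functions on $Y$ of the same degree. Then $L\cK(t)\cap L\cK(t')$ is a finite extension of $L$.
\end{lemma}

\begin{proof}
Let $\hat h$ be the canonical height of $f$. Since $t$ and $t'$ have the same degree, $\hat h(t(y))/\hat h(t'(y))\to1$ as the height of $y\in Y(\Qbar)$ tends to infinity. Choose $y$ such that $t(y)$ and $t'(y)$ are finite and distinct, and their canonical heights are positive with ratio strictly between $1/2$ and $2$. Since $\hat h\circ f=2\hat h$, these two points are not preperiodic, and their backward orbits are disjoint.

Let $k\ni c,\zeta_8$ be a number field over which $Y$, $t$, $t'$, and $y$ are defined. Let $\Gamma\subseteq B\times B$ be the Galois group over $k(Y)$ of the two trees above $t$ and $t'$. It contains a decomposition group at $y$, so it is open by Theorem~\ref{thm:open}.

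The Galois group $\Gamma_0$ of the two trees over $L$ is normal in $\Gamma$, and both of its projections are open. Taking commutators of elements of $\Gamma_0$ with elements $(g,1)$ and $(1,g)$ of $\Gamma$, we see from Lemma~\ref{lem:B}(4) that $\Gamma_0$ is open. The conclusion follows by Galois theory.
\end{proof}

\begin{thm}\label{thm:gonality}
Let $H\subseteq B$ be a closed subgroup of infinite index. Suppose that the gonality of $X_U$ is bounded as $U$ runs through the open subgroups containing $H$. Then $Z(H)$ consists of exactly one ray.
\end{thm}

\begin{proof}
Since $B$ is a pro-$2$ group, the fixed field of $H$ is the union of a tower
\[ \Qbar(t)=L_0\subset L_1\subset L_2\subset\cdots \]
of quadratic extensions.

\medskip

\textbf{Step 1}. We first descend this tower to one of bounded genus, following an idea from \cite{CT2}. Let $\cE_n(i,g)$ be the set of fields $\Qbar\subset E\subseteq L_n$ of genus at most $g$ with $[L_n:E]\leq i$. By hypothesis, there is a pair $(i,g)$ such that $\cE_n(i,g)$ is nonempty for infinitely many $n$. Choose such a pair with $i$ minimal.

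Put $g':=2ig+(i-1)^2$. By Castelnuovo's inequality \cite[Theorem~3.11.3]{Sti}, the compositum of two members of $\cE_n(i,g)$ has genus at most $g'$. By minimality, there is an $n_0$ such that $\cE_n(i-1,g')$ is empty for all $n\geq n_0$. For such $n$, the set $\cE_n(i,g)$ therefore has at most one member $E_n$, and this member has index exactly $i$ in $L_n$.

Suppose that $n>n_0$ and that $E_n$ exists. By uniqueness, $E_n$ is stable under $\Gal(L_n/L_{n-1})$. So $E_n\cap L_{n-1}$ has index at most $2$ in $E_n$, and hence it belongs to $\cE_{n-1}(i,g)$. Thus $E_{n-1}$ exists, $[E_n:E_{n-1}]=2$, and $L_n=E_nL_{n-1}$.

It follows that $E_n$ exists for all $n\geq n_0$. Writing $E:=E_{n_0}$ and $L:=L_{n_0}$, we see that $L_n=E_nL$, and that $E_n$ and $L$ are linearly disjoint over $E$.

\medskip

\textbf{Step 2}. We claim that $t\in E$. If not, choose an automorphism $\tau$ of $\overline{E}$ over $E$ with $t':=\tau(t)\neq t$. By linear disjointness, the restriction of $\tau^{-1}$ to $E_n$ extends to an $L$-embedding of $L_n$. Since $\cK(t)/L$ is Galois, this gives $\tau^{-1}(E_n)\subseteq\cK(t)$. Hence
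\[ E_n\subseteq\cK(t)\cap\cK(t')\qquad\text{for all } n\geq n_0 . \]
But $t$ and $t'$ have the same degree as elements of the Galois closure of $L/E$, and $[E_n:E]\to\infty$. This contradicts Lemma~\ref{lem:twofunctions}.

\medskip

\textbf{Step 3}. By Step~2, the union of the $E_n$ is the fixed field of a closed subgroup $H'\supseteq H$ with $[H':H]\leq i$. For every open $U\supseteq H'$, the curve $X_U$ has genus at most $g$. By Proposition~\ref{prop:genus}, the nonempty set $Z(H)=Z(H')$ has only one element.
\end{proof}

\section{Obtaining the uniform bound}\label{sec:uniform}

\begin{lemma}\label{lem:compact}
Fix $f$ and integers $m,\gamma\geq1$. Let $H_1,H_2,\ldots$ be closed subgroups of $M$, none of which fixes a node of level $m$. Suppose that $X_U$ has gonality at most $\gamma$ whenever the open subgroup $U\subseteq B$ contains $H_j\cap B$ for infinitely many $j$. Then $[M:H_j]$ does not tend to infinity.
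\end{lemma}

\begin{proof}
Suppose that it does. After passing to a subsequence, we may assume that $H_jM(n)$ is eventually constant for each $n$. There is then a closed subgroup $H\subseteq M$ such that, for each $n$, we have $H_jM(n)=HM(n)$ for all large $j$.

Suppose that $H$ contains some $M(n)$. The pro-$2$ group $M(n)$ is topologically finitely generated, by Lemma~\ref{lem:B}(1). So $\Phi(M(n))\supseteq M(n')$ for some $n'\geq n$. For large $j$, we have $(H_j\cap M(n))M(n')=M(n)$, and hence $H_j\supseteq M(n)$. This contradicts $[M:H_j]\to\infty$. Therefore $H\cap B$ has infinite index in $B$.

Let $U\subseteq B$ be an open subgroup containing $H\cap B$, and choose $n$ with $M(n)\subseteq U$. For large $j$,
\[ H_j\cap B\ \subseteq\ HM(n)\cap B=(H\cap B)M(n)\ \subseteq\ U . \]
So $X_U$ has gonality at most $\gamma$. By Theorem~\ref{thm:gonality}, $Z(H\cap B)$ is a single ray. Since $H$ normalizes $H\cap B$, it fixes this ray. For large $j$, the group $H_j\subseteq HM(m)$ then fixes a node of level $m$, a contradiction.
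\end{proof}

We will use the following theorem of Frey \cite[Proposition~2]{Frey}, which rests on Faltings' theorem on subvarieties of abelian varieties. If a curve over a number field has infinitely many points of degree at most $D$ over that field, then its gonality over $\Qbar$ is at most $2D$.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
The algebraic integer $c$ has degree at most $D$. All of its complex conjugates have absolute value at most $2$, because their critical orbits are finite. So there are only finitely many possibilities for $c$, and we may fix one. The group $M$ has only finitely many open subgroups of each index. Hence it suffices to bound $\iota(x_0)$.

Suppose that there are number fields $k_j\ni c$ of degree at most $D$, and points $x_j\in k_j\setminus\cP$ with $x_j\notin f^m(k_j)$, whose arboreal Galois groups $H_j$ over $k_j$ satisfy $[M:H_j]\to\infty$. No $H_j$ fixes a node of level $m$, and no $x_j$ is periodic.

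The index $[M:H_j]$ is at most $D$ times the index of the group of $x_j$ over $\QQ(c,x_j)$. The latter is finite by Theorem~\ref{thm:open}. So each algebraic number occurs only finitely often among the $x_j$.

Let $U\subseteq B$ be an open subgroup containing $H_j\cap B$ for infinitely many $j$. By \eqref{eq:point}, $X_U$ has infinitely many points of degree at most $D$ over $\QQ(c,\zeta_8)$. By Frey's theorem, its gonality is at most $2D$. This contradicts Lemma~\ref{lem:compact}.
\end{proof}

\begin{prop}\label{prop:generic}
For each $f$ and $m\geq1$, there is a constant $C(f,m)$ with the following property. For every number field $k\ni c$, all but finitely many $x_0\in k\setminus\cP$ with $\delta(x_0)<m$ satisfy $\iota(x_0)\leq C(f,m)$.
\end{prop}

\begin{proof}
Let $\mathcal{H}$ be the set of open subgroups $H\subseteq M$ that fix no node of level $m$ and for which $X_{H\cap B}$ has genus at most $1$. By Lemma~\ref{lem:compact} with $\gamma=2$, the indices of the members of $\mathcal{H}$ are bounded by a constant $C(f,m)$.

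For a given $k$, Theorem~\ref{thm:uniform} shows that only finitely many groups $G_{x_0,\infty}$ occur with $\delta(x_0)<m$, all of them open. By \eqref{eq:point} and Faltings' theorem \cite{Faltings}, each of those not in $\mathcal{H}$ occurs for only finitely many $x_0$.
\end{proof}

\section{The index along a forward orbit}\label{sec:doubling}

\subsection{Passing from $x$ to $f(x)$}

Put $\cP':=\cP\setminus\{p_s,p_r\}$. Let $R\subseteq B$ be the closed normal subgroup generated by the inertia groups above the points of $\cP'$. This subgroup also appears in Pink's analysis \cite{Pink}.

\begin{lemma}\label{lem:R}
The group $\Rist(b)$ acts on $T_b$ as $R$. In particular, $R$ is open in $B$.
\end{lemma}

\begin{proof}
We have $t_a=-t_b$ and $\Rist(b)=\Gal(\cK(t)/\cK(t_a))$. So we must show that the fixed field $\cD(t)$ of $R$ is $\cK(t)\cap\cK(-t)$. This intersection is unramified above $\cP'$, because $\cP\cap-\cP=\{\pm p_s\}$. Hence it is contained in $\cD(t)$.

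Conversely, consider the maximal pro-$2$ extension of $\Qbar(t)$ that is unramified outside $\{\pm p_s,\infty\}$ and has ramification index at most $2$ at $\pm p_s$. Its group is the pro-$2$ dihedral group $\ZZ_2\rtimes\{\pm1\}$. It is therefore a $\ZZ_2$-extension of $\Qbar(\sqrt{t-p_s},\sqrt{t+p_s})$. Both $\cD(t)$ and $\cD(-t)$ are intermediate fields of this $\ZZ_2$-extension, and they have the same degree. Thus $\cD(t)=\cD(-t)\subseteq\cK(-t)$.
\end{proof}

For the rest of the paper, $k$ is a number field containing $c$. Let $x\in k$ with $f(x)\notin\cP$. Label the tree above $f(x)$ so that $x$ and $-x$ have labels $a$ and $b$, and put
\[ N_x:=\Gal(K_{f(x),\infty}/K_{x,\infty})=G_{f(x),\infty}\cap\Rist(b). \]
By Lemma~\ref{lem:R}, we may regard $N_x$ as a subgroup of $R$.

\begin{lemma}\label{lem:recursion}
We have $\iota(f(x))=2\,[R:N_x]\,\iota(x)$.
\end{lemma}

\begin{proof}
Let $A$ be the Galois group of the iterated preimages of $t$ over $k(t)$. Then $G_{f(x),\infty}\subseteq A(1)$, and $[A:A(1)]=2$. Restriction to $T_a$ maps $A(1)$ onto the corresponding group for $t_a$, which is a copy of $A$. It maps $G_{f(x),\infty}$ onto $G_{x,\infty}$.

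The preimage fields of $t$ and of $t_a$ over $k$ have the same field of constants. So the kernel of the restriction map lies in $B$, and hence it is $\Rist(b)$. Therefore
\[ [A:G_{f(x),\infty}]=2\,[R:N_x]\,[A:G_{x,\infty}], \]
and we multiply by $[M:A]$.
\end{proof}

\subsection{New ramified primes}

\begin{lemma}\label{lem:odd}
Let $\rho\in k$ be an algebraic integer with $\rho\neq c$, and let $S$ be a finite set of primes of $k$. For all but finitely many $y\in f^5(k)$, there is a prime $\fq\notin S$ such that $v_\fq(y-\rho)$ is positive and odd.
\end{lemma}

\begin{proof}
We claim that $f^5(z)-\rho$ has at least $8$ simple roots. If $\rho\notin\cP$, it has $32$. If $\rho=p_i$ with $i\neq1,s+1$, then $-p_{i-1}$ is a simple preimage of $\rho$ outside $\cP$. So $f^{n}(z)-\rho$ has at least $2^{n-1}$ simple roots for every $n\geq1$. If $\rho=p_{s+1}$, then $p_s$ and $p_r$ are simple preimages of $\rho$. Since $r\geq3$, one of the indices $s,r$ differs from both $1$ and $s+1$, and the previous case applies with $n=4$. This proves the claim.

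Enlarge $S$ so that the ring $\cO_S$ of $S$-integers is a principal ideal domain. Let $y=f^5(w)\neq\rho$, with $w\in k$. If $v_\fq(y-\rho)$ is negative, then it equals $32\,v_\fq(w)$, which is even. So if there is no prime as in the statement, then
\[ f^5(w)-\rho=\epsilon u^2 \]
for some $u\in k$ and some $\epsilon$ in a fixed finite set of representatives of $\cO_S^\times/\cO_S^{\times2}$. Each of these curves has geometric genus at least $3$. By Faltings' theorem, only finitely many $w$ occur.
\end{proof}

We also need Beckmann's description of inertia in specializations \cite[Proposition~4.2]{Beckmann}; see also \cite[Section~2.2]{Legrand}. Let $\cL/k(z)$ be a finite regular Galois extension with group $\Gamma$ and with $k$-rational branch points. For each finite branch point $\rho$, let $g_\rho$ be an inertia generator. Then the following holds for all but finitely many primes $\fq$ of $k$. If $y\in k$ is not a branch point and $v_\fq(y-\rho)>0$, then each inertia group above $\fq$ in the specialization at $z=y$ is conjugate in $\Gamma$ to the group generated by $g_\rho^{\,v_\fq(y-\rho)}$.

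\begin{prop}\label{prop:doubling}
For all but finitely many $x\in f^6(k)$, we have $N_x=R$.
\end{prop}

\begin{proof}
Put $\theta(z):=-z$ if $s\geq2$, and $\theta(z):=-f(z)$ if $s=1$. Then $\theta(c)$ is $-p_1$ or $-p_2$, respectively, so $\theta(c)\notin\cP$. Enlarging $k$ can only shrink $N_x$. So we may assume that $k$ contains $\zeta_8$ and the algebraic integers in $\theta^{-1}(\cP)$.

\medskip

\textbf{Step 1}. Inside the preimage field of $t$ over $k(t)$, let $\cL$ be the fixed field of $\Phi(R)$. It is a finite regular Galois extension of $k(t)$. Choose $z$ with $\theta(z)=t$. Then $z=-t$ if $s\geq 2$, and $z=\sqrt{p_r-t}$ if $s=1$. In both cases, $z$ lies in $\cL$ and is fixed by $R$. Hence
\[ \Gamma:=\Gal(\cL/k(z))\supseteq R/\Phi(R). \]

The finite branch points $\rho$ of $\cL/k(z)$ lie in $\theta^{-1}(\cP)$, and the inertia generators $g_\rho$ have order $2$. Since the affine line over $\Qbar$ is simply connected, the conjugates of the $g_\rho$ generate $\Gamma$. Every inertia group of $\cL/k(t)$ above $\cP'$ fixes $z$, so it is also an inertia group of $\cL/k(z)$. Thus $R/\Phi(R)$ is generated by the $\Gamma$-conjugates of those $g_\rho$ with $\theta(\rho)\in\cP'$.

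\medskip

\textbf{Step 2}. Let $S$ consist of the primes excluded by Beckmann's theorem for $\cL/k(z)$, together with the primes dividing $2$ or one of the nonzero numbers $p+p'$ with $p\in\cP'$ and $p'\in\cP$.

Let $x\in f^6(k)$, and write $-x=\theta(y)$ with $y\in f^5(k)$. We discard finitely many $x$, so that $f(x)\notin\cP$ and the conclusion of Lemma~\ref{lem:odd} holds for each finite branch point $\rho$. This gives primes $\fq_\rho\notin S$ with $v_{\fq_\rho}(y-\rho)$ positive and odd.

Label the tree above $-x$ by a place at which $z=y$. The image $\Gamma_y$ of $G_{-x,\infty}$ in $\Gamma$ is the Galois group of the specialization at $z=y$. By Beckmann's theorem, it contains a conjugate of every $g_\rho$. So it maps onto $\Gamma/\Phi(\Gamma)$, and hence $\Gamma_y=\Gamma$.

Now suppose that $p:=\theta(\rho)\in\cP'$. Then $x\equiv-p\pmod{\fq_\rho}$. By the choice of $S$, the numbers $2$ and $x-p_i$ are all units at $\fq_\rho$. By \eqref{eq:disc}, $\fq_\rho$ is unramified in $K_{x,\infty}$. So the inertia groups above $\fq_\rho$ in $G_{f(x),\infty}$ lie in $N_x$.

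The image of $N_x$ in $\Gamma$ therefore contains a conjugate of $g_\rho$. This image is normal in $\Gamma_y=\Gamma$, so it contains every conjugate of $g_\rho$. By Step~1, $N_x$ maps onto $R/\Phi(R)$, and hence $N_x=R$.
\end{proof}

\subsection{The order of magnitude of the index}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Statement (3) follows from Lemma~\ref{lem:recursion} and Proposition~\ref{prop:doubling}. The lower bound in (1) is \eqref{eq:lower}.

Let $C_0:=C(f,7)$ be the constant of Proposition~\ref{prop:generic}. Let $\Sigma$ be the set of nonperiodic $y\in k\setminus\cP$ of one of the following two kinds:
\begin{itemize}
\item $y=f(x)$, where $x\in f^6(k)$ is an exception to statement (3);
\item $\delta(y)\leq6$ and $\iota(y)>C_0$.
\end{itemize}
The set $\Sigma$ is finite, and $\iota$ is finite on it by Theorem~\ref{thm:open}.

Let $x_0\in k\setminus\cP$ be nonperiodic. By Theorem~\ref{thm:open} and \eqref{eq:lower}, the number $n:=\delta(x_0)$ is finite. Choose $y_0,\ldots,y_n\in k$ with $f(y_i)=y_{i+1}$ and $y_n=x_0$. Then $\delta(y_i)=i$, and no $y_i$ is periodic or lies in $\cP$.

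Let $j\leq n$ be the largest index such that $j\leq6$ or $y_j\in\Sigma$. For $j<i\leq n$, we have $y_{i-1}\in f^6(k)$ and $y_i\notin\Sigma$, so $\iota(y_i)=2\iota(y_{i-1})$. Therefore
\[ \iota(x_0)=2^{n-j}\,\iota(y_j). \]
If $y_j\notin\Sigma$, then $j\leq 6$ and $\iota(y_j)\leq C_0$. This proves (2), the excluded orbits being those of the points of $\Sigma$.

Statement (1) holds with $C$ equal to the maximum of $C_0$ and the values of $\iota$ on $\Sigma$. Only finitely many parameters $c$ lie in $k$, so $C$ can be chosen to depend on $k$ alone.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
The canonical height $\hat h$ satisfies $\hat h=h+O(1)$ and $\hat h\circ f=2\hat h$. By Northcott's theorem, $k$ contains only finitely many preperiodic points, and $\hat h\geq\epsilon>0$ on all other points of $k$. If $x_0$ is not preperiodic, then $2^{\delta(x_0)}\leq\hat h(x_0)/\epsilon$. The upper bound now follows from Theorem~\ref{thm:sharp}(1). Conversely, if $y\in k$ is not preperiodic, then \eqref{eq:lower} gives
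\[ \iota(f^n(y))\geq2^n=\hat h(f^n(y))/\hat h(y). \qedhere \]
\end{proof}

\end{document}
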